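\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Avoiding Non-nested Matchings with a\\ Quadratic Number of Extra Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bar\'at, Freschi and T\'oth showed that the largest number of edges in an ordered graph on $n\ge 2k$ vertices with no non-nested matching of size $k$ lies between $(k-1)n$ and $(k-1)n+\binom{k-1}{2}$, and that the same holds for strongly non-nested matchings. They conjectured that both numbers equal the lower bound. We show that it is the upper bound that has the right second-order term, up to a constant factor: the first number is $(k-1)n+\Theta(k^2)$ for all $n\ge 7k/3$. For the second number, their upper bound is sharp up to an additive $\lfloor (k-1)/2\rfloor$ for all $n\ge 4k-5$. Both results come from explicit constructions.
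\end{abstract}

A matching in a graph with ordered vertices is \emph{non-nested} if none of its edges lies strictly under another. How many edges can such a graph have if all of its non-nested matchings are small?

To be precise, an \emph{ordered graph} has vertex set $[n]=\{1,\dots,n\}$, and we always write an edge $xy$ with $x<y$. Two disjoint edges $xy$ and $x'y'$ with $x<x'$ are \emph{separated} if $y<x'$, \emph{crossing} if $x'<y<y'$, and \emph{nested} if $y'<y$. One may forbid a matching of size $k$ in which every pair of edges forms a given one of these patterns, or one in which no pair does. This gives six extremal problems. Five of them have been solved exactly, by Kupitz~\cite{kupitz}, Capoyleas and Pach~\cite{cp}, Dujmovi\'c and Wood~\cite{dw}, and Bar\'at, Freschi and T\'oth~\cite{bft}; see~\cite{bft} for an overview. The sixth is the question above.

It comes in two versions. A matching is \emph{strongly non-nested} if it can be split into \emph{blocks} so that two edges cross when they lie in the same block and are separated otherwise. Let $f(n,k)$ be the largest number of edges in an ordered graph on $[n]$ with no non-nested matching of size~$k$, and define $f^*(n,k)$ in the same way for strongly non-nested matchings. The linear term of both functions is known.

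\begin{theorem}[{\cite[Theorem 2.5]{bft}}]\label{thm:bft}
If $n\ge 2k$, then
\[
(k-1)n\;\le\; f(n,k)\;\le\; f^*(n,k)\;\le\;(k-1)n+\binom{k-1}{2}.
\]
\end{theorem}

Many different graphs attain the lower bound, and its authors proposed the following.

\begin{conjecture}[{\cite[Conjecture 2.6]{bft}}]\label{conj:bft}
If $n\ge 2k$, then $f(n,k)=f^*(n,k)=(k-1)n$.
\end{conjecture}

Recently, de Castro~\cite{decastro} classified the smallest sets of edges whose deletion destroys all non-nested perfect matchings on $2k$ vertices, and showed that Conjecture~\ref{conj:bft} does not hold in general. What remains is to find the size of the \emph{excess} $f(n,k)-(k-1)n$, for which we know of no earlier lower bound of order $k^2$. Here we determine its order of magnitude.

\begin{theorem}\label{thm:main}
Let $n\ge 2k$, and put $t=\min\{n-2k+1,\lfloor (k+1)/3\rfloor\}$. Then
\[
f(n,k)\ge (k-1)n+\lfloor t^2/4\rfloor .
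\]
In particular, $f(n,k)=(k-1)n+\Theta(k^2)$ for all $k\ge5$ and $n\ge 7k/3$.
\end{theorem}

For strongly non-nested matchings we also find the constant: the excess is $k^2/2-O(k)$.

\begin{theorem}\label{thm:strong}
If $k\ge 3$ and $n\ge 4k-5$, then
\[
(k-1)n+\binom{k-1}{2}-\left\lfloor\frac{k-1}{2}\right\rfloor\;\le\; f^*(n,k)\;\le\;(k-1)n+\binom{k-1}{2}.
\]
\end{theorem}

The upper bounds in both statements are those of Theorem~\ref{thm:bft}, and our contribution is the lower bounds. For Theorem~\ref{thm:main} we delete two sets of edges from a complete graph, one acting from the left end of the order and one from the right. They can be made to overlap in a large rectangle of the adjacency matrix, and this overlap is the excess. For Theorem~\ref{thm:strong} we mark $k-1$ vertices so that every block has at least as many marked vertices under it as it has edges.

We do not determine either function exactly. Our bounds place the excess of $f$ between $(1/36-o(1))k^2$ and $k^2/2$, which suggests the following question.

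\begin{problem}\label{prob:constant}
Is there a constant $c$ such that $f(n,k)=(k-1)n+(c+o(1))k^2$ when $k\to\infty$ and $n$ is sufficiently large in terms of $k$? If so, is $c<1/2$?
\end{problem}

\subsection*{Proof of Theorem~\ref{thm:main}}

We write $[a,b]$ for the set of integers from $a$ to $b$. For sets $X$ and $Y$ with $\max X<\min Y$, we identify $X\times Y$ with the set of edges between them. The edges of a non-nested matching of size $k$ can be listed as $x_1y_1,\dots,x_ky_k$, where
\[
x_1<\dots<x_k\qquad\text{and}\qquad y_1<\dots<y_k .
\]
We call the $x_i$ \emph{left ends} and the $y_i$ \emph{right ends}. The smallest vertex covered by the matching is $x_1$, and the largest is $y_k$.

\medskip
\noindent\textbf{Adding a vertex.}
The excess never decreases as $n$ grows. This observation comes from~\cite{bft} and is also used in~\cite{decastro}.

\begin{lemma}[\cite{bft}]\label{lem:add}
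If $n\ge k-1$, then $f(n+1,k)\ge f(n,k)+k-1$.
\end{lemma}

\begin{proof}
Take an extremal graph on $[n]$, and join a new vertex $n+1$ to $1,\dots,k-1$. A non-nested matching of size $k$ would have to cover the new vertex. Then $y_k=n+1$ and so $x_k\le k-1$, which is impossible since $x_k\ge k$.
\end{proof}

It therefore suffices to give one construction for each $k$ and $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t\le 1$, the bound is part of Theorem~\ref{thm:bft}. So let $t\ge2$. By the definition of $t$ we have $k\ge 3t-1$, and by Lemma~\ref{lem:add} we may assume that $n=2k+t-1$. Put
\[
p=\lceil t/2\rceil,\qquad q=\lfloor t/2\rfloor,\qquad a=2t+p-1,\qquad b=k+t+p .
\]
Let $G$ be the complete graph on $[n]$ with the following four sets of edges deleted:
\begin{align*}
L&=\{xy: x\le p,\ y\le a\},\\
R&=\{xy: x\ge b,\ y>n-q\},\\
Q&=[t+p,\,a]\times[b,\,b+t-1],\\
S&=[2t,\,a]\times[a+2t,\,b-1].
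\end{align*}
The interval $[a+2t,b-1]$ has $k-3t+1\ge 0$ elements, and $S$ is empty when this number is zero. The interval $[b,n]$ has $k-p$ elements. Hence
\[
|L|=pa-\binom{p+1}{2},\qquad |R|=q(k-p)-\binom{q+1}{2},\qquad |Q|=t^2,\qquad |S|=p(k-3t+1).
\]
Since $p+q=t$, the sum of these four numbers is
\[
tk+t^2-2pq-\binom{p+1}{2}-\binom{q+1}{2}=tk+\binom p2+\binom q2=tk+\binom t2-pq .
\]
On the other hand, $\binom n2=(k-1)n+tn/2=(k-1)n+tk+\binom t2$. So $G$ has at least $(k-1)n+pq$ edges, and $pq=\lfloor t^2/4\rfloor$.

Suppose, for a contradiction, that $G$ contains a non-nested matching $M=\{x_1y_1,\dots,x_ky_k\}$. Exactly $t-1$ vertices are missed by $M$. For every $i\in[k]$ we have
\begin{equation}\label{eq:trivial}
x_i\ge x_1+i-1\qquad\text{and}\qquad y_i\le y_k-(k-i).
\end{equation}
The deletion of $L$ and $R$ gives bounds in the opposite directions.

\begin{itemize}
\item[(L)] \emph{If $x_1\le p$ and $M$ misses at most $m$ vertices of $[1,a]$, then $x_{a-m}\le a$, and $y_i\ge a+i$ for all $i$.}

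Indeed, $x_1y_1\notin L$ gives $y_1>a$, and hence $y_i\ge a+i$. It also shows that every covered vertex of $[1,a]$ is a left end, and there are at least $a-m$ such vertices.

\item[(R)] \emph{If $y_k>n-q$ and $M$ misses at most $m$ vertices of $[b,n]$, then $y_{p+m+1}\ge b$, and $x_i\le t+p-1+i$ for all $i$.}

Indeed, $x_ky_k\notin R$ gives $x_k<b$, and hence $x_i\le b-1-(k-i)=t+p-1+i$. It also shows that every covered vertex of $[b,n]$ is a right end. There are at least $k-p-m$ such vertices, so at most $p+m$ right ends are smaller than $b$.
\end{itemize}

We will use these with $m\le t-1$, and all the indices that occur below are at most $2t\le k$. In each of three cases we find an edge of $M$ that was deleted.

\smallskip
\emph{Case 1: $x_1\le p$ and $y_k>n-q$.} Take $m=t-1$ and $i=t+p$, so that $i=a-m=p+m+1$. By (L) and (R), we have $x_i\le a$ and $y_i\ge b$. By~\eqref{eq:trivial}, we have $x_i\ge t+p$ and $y_i\le n-k+t+p=b+t-1$. Thus $x_iy_i\in Q$.

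\smallskip
\emph{Case 2: $y_k\le n-q$.} The last $q$ vertices are missed, so only $p-1$ other vertices are missed. In particular, $x_1\le p$. Take $m=p-1$ and $i=2t=a-m$. By (L), we have $x_i\le a$ and $y_i\ge a+2t$. By~\eqref{eq:trivial}, we have $x_i\ge 2t$ and $y_i\le n-q-k+2t=b+t-1$. Thus $x_iy_i$ lies in $S$ if $y_i<b$, and in $Q$ otherwise.

\smallskip
\emph{Case 3: $x_1>p$.} The first $p$ vertices are missed, so only $q-1$ other vertices are missed. In particular, $y_k>n-q$. Take $m=q-1$ and $i=t=p+m+1$. By (R), we have $y_i\ge b$ and $x_i\le 2t+p-1=a$. By~\eqref{eq:trivial}, we have $x_i\ge t+p$ and $y_i\le n-k+t=b+q-1$. Thus $x_iy_i\in Q$.

\smallskip
Every case gives a contradiction, so the lower bound holds. Finally, if $n\ge 7k/3$, then $t=\lfloor (k+1)/3\rfloor$. For $k\ge5$ the term $\lfloor t^2/4\rfloor$ is then positive and of order $k^2$, and Theorem~\ref{thm:bft} supplies the matching upper bound.
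\end{proof}

\subsection*{Proof of Theorem~\ref{thm:strong}}

Put $h=k-1$, so that $h\ge 2$ and $n\ge 4h-1$. The \emph{length} of a pair $xy$ is $y-x$. A pair is \emph{short} if its length is at most $h$, and \emph{long} otherwise. The marked vertices are the $h$ elements of
\[
U=\{h+1,\,h+3,\,\dots,\,3h-1\}.
\]
Let $G$ be the graph on $[n]$ whose edges are the pairs of the following four disjoint types:
\begin{enumerate}
\item[(1)] short pairs with at least one end in $U$;
\item[(2)] short pairs with both ends in $\{h+2,h+4,\dots,3h-2\}$;
\item[(3)] pairs $xy$ with $x\le h$ and $y\ge 2h+1$;
\item[(4)] long pairs $xy$ with $h+1\le x<y\le 3h$.
\end{enumerate}
The long edges are those of types (3) and (4), and each of them has its right end at $2h+1$ or later.

A set of $r$ pairwise crossing edges can be listed as $x_1y_1,\dots,x_ry_r$ with $x_1<\dots<x_r<y_1<\dots<y_r$. We call $[x_1,y_r]$ its \emph{span}.

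\begin{lemma}\label{lem:span}
The span of any $r$ pairwise crossing edges of $G$ contains at least $r$ vertices of $U$.
\end{lemma}

\begin{proof}
We first show that $r\le h$. Otherwise, consider $h+1$ pairwise crossing edges. Each has $h$ ends of the others strictly between its own ends, so all are long. Hence $y_1\ge 2h+1$ and $y_{h+1}\ge 3h+1$. The last edge is then of type (3), so $x_{h+1}\le h$, which is impossible.

If the span lies in $[h+1,3h-1]$, we are done: it has at least $2r$ elements, and every second element of this interval is in $U$.

Next, suppose that $x_1\le h$. We claim that $y_r\ge h+2r-1$. Since $r\le h$, the span then contains the first $r$ elements of $U$. Apart from $r\le h$, the argument uses only the following property of our $r$ edges:
\begin{equation}\label{eq:property}
\text{if $x_i\le h$ and $y_i\le 2h$, then $x_iy_i$ is short and $y_i\in U$.}
\end{equation}
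Let $\alpha\ge1$ be the number of indices $i$ with $x_i\le h$, and let $\beta$ be the number of those that also have $y_i\le 2h$. These are the first $\alpha$ and the first $\beta$ indices, respectively. If $\beta=0$, then $y_r\ge 2h+r\ge h+2r$. So assume that $\beta\ge1$. We have $y_1>h$, and the $r-\alpha$ vertices $x_{\alpha+1},\dots,x_r$ lie strictly between $h$ and $y_1$. Thus $y_1\ge h+1+r-\alpha$. As $y_1,\dots,y_\beta$ are distinct elements of $U$, we obtain
\[
y_\beta\ge h+r-\alpha+2\beta-1 .
\]
If $\beta=\alpha$, then $y_r\ge y_\beta+r-\alpha\ge h+2r-1$, as claimed. If $\beta<\alpha$, we use that $x_\beta\le h-(\alpha-\beta)$ and that $x_\beta y_\beta$ is short. This gives
\[
h\ge y_\beta-x_\beta\ge r+\beta-1 .
\]
Since $y_{\beta+1}\ge 2h+1$, it follows that $y_r\ge 2h+r-\beta\ge h+2r-1$, which proves the claim.

Finally, suppose that $x_1>h$ and $y_r\ge 3h$. None of our edges is of type (3), so $y_r\le 4h-1$. Each of them with $y_i\ge 3h$ is either of type (1), in which case it is short and $x_i\in U$, or of type (4), in which case $x_i\le 2h-1$. Apply the reflection $v\mapsto 4h-v$, which maps $U$ onto itself. We obtain $r$ pairwise crossing pairs that satisfy~\eqref{eq:property} and whose smallest vertex is at most $h$. By the previous paragraph, their span contains $r$ vertices of $U$, and therefore so does the original span.
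\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Only the lower bound needs proof. The span of a block is the union of the intervals $[x,y]$ over its edges $xy$. Distinct blocks of a strongly non-nested matching therefore have disjoint spans. By Lemma~\ref{lem:span}, every such matching in $G$ has at most $|U|=k-1$ edges.

It remains to count the edges of $G$. Fix a length $\ell\in[h]$. For each $u\in U$, both $u-\ell$ and $u+\ell$ lie in $[n]$. If $\ell$ is odd, there are $2h$ edges of length $\ell$, all of type (1). If $\ell=2j$, then $h-j$ pairs of length $\ell$ have both ends in $U$, so there are $2h-(h-j)=h+j$ edges of type (1) with this length. There are also $h-1-j$ of type (2), making $2h-1$ in all. Hence $G$ has $2h^2-\lfloor h/2\rfloor$ short edges.

There are $h(n-2h)$ edges of type (3), and $\sum_{x=h+1}^{2h-1}(2h-x)=\binom h2$ edges of type (4). The total is $hn+\binom h2-\lfloor h/2\rfloor$, as required.
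\end{proof}

\subsection*{Discussion and further work}

The saving in Theorem~\ref{thm:main} can be read off from the proof. Cases 2 and 3 both use the $p\times q$ rectangle $[2t,a]\times[b,b+q-1]$, whose edges are deleted only once. The smallest instance has $t=2$, $k=5$ and $n=11$. Here the deleted edges are $\{1\}\times[2,4]$, $[8,10]\times\{11\}$ and $\{3,4\}\times\{8,9\}$, which leaves $45=4\cdot 11+1$ edges. We claim no priority for an excess of one; the point is that the saving grows quadratically with $t$. It would be interesting to know whether $\lfloor t^2/4\rfloor$ is the exact excess at $n=2k+t-1$ when $t$ is fixed and $k$ is large.

The upper bound of Theorem~\ref{thm:bft} is obtained in~\cite{bft} by bounding the long edges with the theorem of Capoyleas and Pach, and by showing that each short length occurs at most $2(k-1)$ times. The graph of Theorem~\ref{thm:strong} meets the first bound exactly, and it misses the second by one edge at each even length. We do not know whether these $\lfloor (k-1)/2\rfloor$ edges must be lost. If they must, then our lower bound is the exact value of $f^*(n,k)$ for $n\ge 4k-5$.

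This graph does not help with Problem~\ref{prob:constant}, since for $k\ge4$ it contains a non-nested matching of size $k$: take the pairs $\{h-1,h+1\}$, $\{h,h+3\}$ and $\{h+2,h+4\}$, together with $\{u,u+1\}$ for every $u\in U$ with $u\ge h+5$. It does show that any proof of $c<1/2$ has to use non-nested matchings that are not strongly non-nested.

\begin{thebibliography}{9}

\bibitem{bft}
J.~Bar\'at, A.~Freschi and G.~T\'oth, \emph{Matchings avoiding ordered patterns}, arXiv:2512.15461 (2025).

\bibitem{cp}
V.~Capoyleas and J.~Pach, \emph{A Tur\'an-type theorem on chords of a convex polygon}, J. Combin. Theory Ser.~B \textbf{56} (1992), 9--15.

\bibitem{decastro}
P.~M.~M. de Castro, \emph{Minimum blockers and extremal graphs for nonnested matchings}, arXiv:2609.14484 (2026).

\bibitem{dw}
V.~Dujmovi\'c and D.~R. Wood, \emph{On linear layouts of graphs}, Discrete Math. Theor. Comput. Sci. \textbf{6} (2004), 339--358.

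\bibitem{kupitz}
Y.~S. Kupitz, \emph{On pairs of disjoint segments in convex position in the plane}, Ann. Discrete Math. \textbf{20} (1984), 203--208.

\end{thebibliography}

\end{document}
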